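\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\DeclareMathOperator{\D}{d}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\R}{Re}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Laur}{\mathbb Q(\!(s)\!)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A Siegel--Shidlovskii theorem for $\eps$-expansions]
{Hyper-Mahler measures via a Siegel--Shidlovskii theorem for $\eps$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The field generated by all Euler--Mellin integrals $\int f^sh\D x$, with
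semi-algebraic data over $\QQ$, is shown to be linearly disjoint from $\Laur$ over
$\QQ(s)$. Thus every polynomial identity among their $\eps$-expansions, with
arbitrary formal series over $\QQ$ as coefficients, follows from identities whose
coefficients are rational functions. As an application, the generating series for
the hyper-Mahler measures $m_k(1+x_1+\dots+x_n)$, $n\in\ZZ_{>0}$, are algebraically
independent over $\Laur$.
\end{abstract}
\maketitle

\section{Introduction}

The $k$-Mahler measure \cite{KLO} of a non-zero Laurent polynomial $P$ is the mean
value $m_k(P)$ of $\log^k|P|$ on the unit torus. For linear forms, these numbers are
collected by the moment function of a planar random walk \cite{BSWZ}:
\begin{align}
W_n(s):=\int_{[0,1]^n}\Big|\sum_{j=1}^ne^{2\pi it_j}\Big|^s\D t
=\sum_{k=0}^\infty m_k(1+x_1+\dots+x_{n-1})\frac{s^k}{k!}.
\end{align}

Kurokawa--Lal\'in--Ochiai \cite{KLO} evaluated the coefficients of $W_2$ through
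multiple zeta values. Zhou \cite{Zhou} showed that $\pi i\,m_k(1+x_1+x_2)$ and
$\pi^2m_k(1+x_1+x_2+x_3)$ are cyclotomic multiple zeta values of levels $3$ and $2$,
and he reduced many hypergeometric $\eps$-expansions in the same way. He left open
the classification for longer linear forms and for higher powers of binomial
coefficients. The formulae of Rodr\'iguez-Villegas for $W_5'(0)$ and $W_6'(0)$ have
since been proved by Brunault--Wang (see \cite[footnote 1]{Zhou2}).

All these results produce identities. A classification must also show that no other
identities exist, and for individual periods this belongs to Grothendieck's period
conjecture. Here we settle it unconditionally for polynomial identities between
whole $\eps$-expansions.

By an \emph{Euler--Mellin integral} we mean a function
\begin{align}
Z(s)=\int_\sigma f(x)^sh(x)\D x,\label{eq:EM}
\end{align}
where $\sigma\subseteq\mathbb R^d$, $f\colon\sigma\to(0,\infty)$ and
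$h\colon\sigma\to\mathbb R$ are semi-algebraic over $\QQ$, and the integral converges
absolutely for $s$ near $0$. Let $\mathfrak M\subset\CC(\!(s)\!)$ consist of the
finite sums $\sum_j\theta_jp_jZ_j$, with $\theta_j\in\CC$, $p_j\in\QQ(s)$ and $Z_j$ as
in \eqref{eq:EM}. By Fubini's theorem $\mathfrak M$ is a ring. Its fraction field
$\mathfrak F$ contains $\CC(s)$. It also contains $\sum_km_k(P)s^k/k!$ for every $P$
with algebraic coefficients, as one sees by parametrizing the circle rationally. Our
main result (Theorem~\ref{thm:lift}) is that
\begin{align}
\mathfrak F\text{ and }\Laur\text{ are linearly disjoint over }\QQ(s).\label{eq:main}
\end{align}
Nothing is assumed about the size or the denominators of the coefficients of the
formal series. The statement has the shape of Beukers' refined Siegel--Shidlovskii
theorem \cite{Beukers}, with Laurent expansion in place of evaluation at a point.

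In \S\ref{sec:arith}, we prove \eqref{eq:main} in a quantitative form. A recurrence
in $s$ transports a relation from $s=0$ to all the positive integers, at a small
arithmetic cost (\S\S\ref{subsec:rec}--\ref{subsec:height}). A zero estimate then
supplies a non-zero rational determinant, which the relation forces to be too small
(\S\S\ref{subsec:zero}--\ref{subsec:lift}).

In \S\ref{sec:app}, we deduce that $W_2,W_3,W_4,\dots$ are algebraically independent
over $\Laur$. In particular, no all-order polynomial identity over $\QQ$ reduces the
hyper-Mahler measures of $1+x_1+\dots+x_4$ to the cyclotomic ones in \cite{KLO,Zhou}.
We also treat sums involving arbitrary positive powers of $\binom{2n}n$.

\section{Arithmetic of Euler--Mellin integrals\label{sec:arith}}

\subsection{Recurrences from $G$-operators\label{subsec:rec}}
Call a family of rational numbers, depending on $n$, \emph{geometrically bounded} if
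their absolute values and their least common denominator are $e^{O(n)}$. We use the
following standard facts about $G$-operators; see \cite[Chapters II, IV, V]{Andre1}
and \cite[\S3]{Andre2}.
\begin{itemize}
\item[(G1)] They are Fuchsian, with rational exponents.
\item[(G2)] They include $\D/\D x$, and are stable under products, least common left
multiples, Galois conjugation and $x\mapsto1/x$.
\item[(G3)] If a $G$-operator kills $\sum u_jx^j\in\QQ[[x]]$, then $(u_j)_{j\le n}$ is
geometrically bounded.
\item[(G4)] Gauss--Manin connections of smooth projective families over open subsets
of $\mathbb A^1_{\overline\QQ}$, and iterated extensions of their subquotients, are
given by $G$-operators.
\end{itemize}

\begin{lemma}[Moment generating functions]\label{lem:G}
If $f\le1$ in \eqref{eq:EM}, then $\sum_{n\ge0}Z(n)x^n$ is killed by a $G$-operator
with rational coefficients.
\end{lemma}
\begin{proof}
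The series equals $\int_\sigma h/(1-xf)$ for $|x|<1$. We apply the usual conversion
of a convergent integral into a cohomological period \cite{BB},
\cite[Chapter 12]{HMS}. Cut $\sigma$ into cells on which $f$ and $h$ are analytic,
and resolve the Zariski closure of the graph of $(f,h)$ over each cell. This gives a
smooth projective variety $V$ over a real number field, a morphism
$f\colon V\to\mathbb P^1$, a rational top form $\Omega$, and a compact chain
$\Gamma\subset V(\mathbb R)$. The boundary of $\Gamma$ and the divisor of $\Omega$ lie
in a normal crossings divisor $D$. Absolute convergence keeps the poles of $\Omega$
away from $\Gamma$, and $0\le f\le1$ on $\Gamma$.

Hence $\int_\Gamma\Omega/(1-xf)$ is a period of the pair $(U_x,D\cap U_x)$, where
$U_x$ is $V$ minus the poles of $\Omega$ and the fibre $f=1/x$. Over an open subset
of the $x$-line, the weight spectral sequence exhibits the Gauss--Manin connection of
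these pairs as an iterated extension of the kind in (G4). By (G2), we may sum over
the cells and descend to $\QQ$.
\end{proof}

\begin{proposition}[Recurrences for Euler--Mellin integrals]\label{prop:rec}
Let $Z\ne0$ be as in \eqref{eq:EM}, with $f\le1$ everywhere or $f\ge1$ everywhere.
Then $Z$ is a quotient of entire functions of exponential type, and it satisfies
\begin{align}
\sum_{i=0}^r\mathsf P_i(s)Z(s+i)=0,\qquad\mathsf P_i\in\ZZ[s],\label{eq:rec}
\end{align}
where:
\begin{itemize}
\item[(a)] $\mathsf P_0$ and $\mathsf P_r$ have only rational zeros, and both have
degree $\kappa:=\max_i\deg\mathsf P_i$;
\item[(b)] if a rational sequence $(u_j)_{j\ge n_0}$ satisfies \eqref{eq:rec}, then
$(u_j)_{n_0\le j\le n}$ is geometrically bounded.
\end{itemize}
\end{proposition}
\begin{proof}
Let $f\le1$. After multiplication by a monomial, the operator in Lemma~\ref{lem:G}
becomes $L=\sum_{i=0}^rx^{r-i}\mathsf P_i\big(x\frac{\D}{\D x}-i\big)$ with
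$\mathsf P_0\mathsf P_r\ne0$. This gives \eqref{eq:rec} for $s\in\ZZ_{\ge0}$. As $Z$ is
bounded on $\R s\ge0$, Carlson's theorem extends \eqref{eq:rec} to that half-plane.
Property (a) is (G1) at $0$ and $\infty$. In (b) we may take $n_0\ge0$. Then
$L\sum u_jx^j$ is a polynomial, so (G2) and (G3) apply.

Put $E(s)=\prod_\alpha\sin\pi(s-\alpha)$, where $\alpha$ runs over the zeros of
$\mathsf P_0$ with multiplicity. Solving \eqref{eq:rec} for $Z(s)$ continues $Z$ to
$\CC$, with a pole of order at most $\sum_{j\ge0}\ord_{s+j}\mathsf P_0$ at $s$. So
$EZ$ is entire. Outside small discs of fixed radius around the zeros of $E$, the
ratios $\mathsf P_i/\mathsf P_0$ are bounded, whence $|Z(s)|\le e^{O(1+|s|)}$ there.
By the maximum principle, $EZ$ has exponential type.

If $f\ge1$, apply this to $Z(-s)$. Reflection of the recurrence replaces $x$ by $1/x$
in $L$, so (a) and (b) persist.
\end{proof}

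\subsection{Some height estimates for transition matrices\label{subsec:height}}

\begin{lemma}[Denominators of Taylor coefficients]\label{lem:den}
For positive integers $N$ and $b\le a$, there is a positive integer
\[
\mathsf D(N,b,a)\le a!\,3^{bN[1+\log(a/b)]}
\]
with the following property. If $F$ is a product of at most $b$ integer-valued
polynomials of degree $\le N$, and $n\in\ZZ$, then the coefficients of
$\eps^0,\dots,\eps^{a-1}$ in $\mathsf D(N,b,a)F(n+\eps)$ are integers.
\end{lemma}
\begin{proof}
By Newton's formula, $F(n+\eps)$ is a $\ZZ$-linear combination of products
$\binom\eps{t_1}\cdots\binom\eps{t_b}$ with $t_i\le N$. Since
$\sum_t\binom\eps tx^t=e^{\eps\log(1+x)}$, its coefficient of $\eps^k$ is a
$\ZZ$-linear combination of numbers $1/(k!\,j_1\cdots j_k)$, where
$N\ge j_1\ge\dots\ge j_k\ge1$ and $\sum j_i\le bN$. Thus
$j_i\le N_i:=\lfloor\min(N,bN/i)\rfloor$. Take
$\mathsf D=a!\prod_{i=1}^a\lcm(1,\dots,N_i)$ and use $\lcm(1,\dots,j)\le3^j$
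\cite{Hanson}.
\end{proof}

\begin{proposition}[Bases of small height]\label{prop:basis}
Let $Z_1,\dots,Z_m\in\mathfrak M$ be not all zero. The $\QQ(s)$-span $M$ of the
functions $Z_i(s+n)$, $n\in\ZZ$, has a finite basis
$\mathbf X=(X_1,\dots,X_r)^{\mathsf T}$ with the properties below. Here
$B,B_n\in\mathrm{GL}_r(\QQ(s))$ are defined by
\[
\mathbf X(s)=B(s)\mathbf X(s+1),\qquad B_n(s)=B(s)B(s+1)\cdots B(s+n-1).
\]
\begin{itemize}
\item[(a)] Each $X_l$ is a quotient of entire functions of exponential type.
\item[(b)] $B$ and $B^{-1}$ have no poles in $\ZZ_{\ge0}$.
\item[(c)] There is $C_0>0$ such that, for all $a\ge2$ and $n\ge0$, one can find
$Q_n\in\QQ[s]$ with $Q_n(0)\ne0$ for which the first $a$ Taylor coefficients at $0$
of $Q_n$ and of the entries of $Q_nB_n$ are integers of size $O_a(a^{C_0n})$.
\end{itemize}
\end{proposition}
\begin{proof}
First consider the companion matrix $B$ of \eqref{eq:rec}, attached to the vector
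$(Z(s),\dots,Z(s+r-1))^{\mathsf T}$. Translate $s$ by any sufficiently large integer,
so that the zeros of $\mathsf P_0\mathsf P_r$ are negative. Then (b) holds.

The columns of $B_j(0)^{-1}$ consist of consecutive terms of solutions to
\eqref{eq:rec}, so these matrices are geometrically bounded for $j=O(n)$. So are the
numbers $\det B_j(0)=\pm\prod_{i<j}\mathsf P_r(i)/\mathsf P_0(i)$, by
Proposition~\ref{prop:rec}(a) and Siegel's estimate for ratios $(\alpha)_j/(\beta)_j$
with rational parameters \cite[Chapter 5]{Shid}. By Cramer's rule, so are the matrices
$B_j(0)$, and hence $B_n(j)=B_j(0)^{-1}B_{j+n}(0)$.

Set $F_n(s)=n!^{-\kappa}\prod_{i<n}\mathsf P_0(s+i)$. Up to the $n$-th power of a
constant, $F_n(j)$ is a product of $\kappa$ binomial coefficients
$\binom{j-\alpha+n-1}n$ with fixed $\alpha\in\QQ$. Thus $F_n$ and $F_nB_n$ are
polynomials of degree $\le\kappa n$ whose values at $0,1,\dots,\kappa n$ are
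geometrically bounded. After multiplication by an integer of size $e^{O(n)}$, they
are integer-valued, and Newton's formula bounds their coefficients by $e^{O(n)}$.
Lemma~\ref{lem:den} with $b=1$ now gives (c).

In general, split every integral according to $f\le1$ or $f>1$. Then $M$ lies in the
span $M^*$ of the components of a vector $\mathbf X^*$, which is made of finitely
many constant multiples of companion vectors. This proves (a). We have
$\mathbf X^*(s)=B^*(s)\mathbf X^*(s+1)$ with a block-diagonal matrix $B^*$. After any
large translation, $B^*$ satisfies (c), as we may multiply the $Q_n$ of its blocks.

Choose a basis $\mathbf X=U\mathbf X^*$ of $M$ and a $\QQ(s)$-linear projection
$M^*\to M$, which sends $\mathbf X^*$ to $V\mathbf X$, say. Applying the projection
to $\mathbf X(s-n)=U(s-n)B_n^*(s-n)\mathbf X^*(s)$, we get
\[
B_n(s)=U(s)B_n^*(s)V(s+n).
\]
After a large translation, $U$, $V$ and $B^{\pm1}$ have no poles in $\ZZ_{\ge0}$.
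Clearing the denominators of $U(s)$ and $V(s+n)$ costs a factor polynomial in $n$, so
(c) holds for $B$.
\end{proof}

\subsection{A zero estimate at consecutive integers\label{subsec:zero}}
Keep the notation of Proposition~\ref{prop:basis}. Fix $w_1,\dots,w_m\in\Laur$ that
are linearly independent over $\QQ(s)$. Write $Z_i=\mathbf z_i\mathbf X$ with rows
$\mathbf z_i\in\QQ(s)^r$, and put
\[
\mathbf w=\sum_iw_i\mathbf z_i,\qquad g=\sum_iw_iZ_i=\mathbf w\mathbf X.
\]
After multiplying the $w_i$ by a power of $s$, we assume that
$\mathbf w\in\QQ[[s]]^r$ and $g\in\CC[[s]]$.

Let $y_1,\dots,y_\delta\in\QQ[[s]]$ be auxiliary series, where $\delta\ge0$. For a
column $v=(\mathbf p;q_1,\dots,q_\delta)$ of $r+\delta$ meromorphic functions and
$n\in\ZZ_{\ge0}$, define
\begin{align}
\langle v\rangle_n&:=\mathbf w(\eps)B_n(\eps)\mathbf p(n+\eps)
+\sum_{\lambda=1}^\delta y_\lambda(\eps)q_\lambda(n+\eps)\in\CC(\!(\eps)\!),\\
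\tau v&:=\big(B(s)\mathbf p(s+1);q_1(s+1),\dots,q_\delta(s+1)\big).
\end{align}
Then $\langle\tau v\rangle_n=\langle v\rangle_{n+1}$. We identify $\mathbf p$ with
$(\mathbf p;0)$. On $\QQ(s)^{r+\delta}$ the map $\tau$ is semilinear and bijective, so
a $\tau$-stable subspace is also $\tau^{-1}$-stable.

Recall that in any difference module over $\QQ(s)$, fixed vectors that are independent
over $\QQ$ are independent over $\QQ(s)$. Hence
\[
\mathcal P:=\{\mathbf p\in\QQ(s)^r\mid\tau\mathbf p=\mathbf p\}
\]
has dimension at most $r$ over $\QQ$. Its members have no poles in $\ZZ_{\ge0}$,
because one such pole would produce infinitely many.

\begin{lemma}[Contact with stable subspaces]\label{lem:contact}
There is an integer $\ell_0$ such that, for every $n\in\ZZ_{\ge0}$, every non-zero
$\tau$-stable subspace of $\QQ(s)^r$ contains a vector $\mathbf p$ that is regular at
$n$ and has $\ord\langle\mathbf p\rangle_n\le\ell_0$.
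\end{lemma}
\begin{proof}
We first show that no non-zero $\mathbf p\in\QQ(s)^r$ has $\langle\mathbf p\rangle_n=0$
for all $n\ge0$. By the independence of the $w_i$, such a vector would satisfy
$\mathbf z_i(s-n)B_n(s-n)\mathbf p(s)=0$ for all $i$ and $n$. The rows appearing here
are the coordinates of the functions $Z_i(s-n)$. These functions span $M$, since their
span is finite-dimensional and stable under $s\mapsto s-1$. So $\mathbf p=0$.

It suffices to treat simple stable subspaces, and these fall into finitely many
isomorphism classes. Fix one of them, $S$, with a basis $(\mathbf b_i)$. The
$\tau$-equivariant linear maps $\phi\colon S\to\QQ(s)^r$ form a finite-dimensional
$\QQ$-vector space. By the last paragraph,
$\phi\mapsto(\langle\phi(\mathbf b_i)\rangle_0)_i$ is injective on it. Therefore
$\min_i\ord\langle\phi(\mathbf b_i)\rangle_0$ is bounded above for $\phi\ne0$. The pole
orders of the $\phi(\mathbf b_i)$ at $0$ are bounded too. Multiplying by a fixed power
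of $s$ settles the case $n=0$.

If $\mathbf p$ works at $0$, then $\tau^{-n}\mathbf p$ works at $n$, by
Proposition~\ref{prop:basis}(b).
\end{proof}

\begin{proposition}[Zero estimate]\label{prop:zero}
Let $\ell\ge\ell_0$, $b\ge1$ and $a>\ell+(r+\delta)b$ be integers. Suppose that
\begin{align}
\ord\Big(\mathbf w\mathbf p+\sum_\lambda\mu_\lambda y_\lambda\Big)\le\ell
\quad\text{for all }\mathbf p\in\mathcal P,\ \mu\in\QQ^\delta\smallsetminus\{0\}.
\label{eq:nondeg}
\end{align}
If $N$ is large, then no non-zero $v\in\QQ[s]^{r+\delta}$ of degree $<bN$ satisfies
$\langle v\rangle_n=O(\eps^a)$ for all $0\le n<N$.
\end{proposition}
\begin{proof}
Suppose that $v$ does. Let $V$ be the $\QQ(s)$-span of $v,\tau v,\tau^2v,\dots$, and
let $\rho\le r+\delta$ be its dimension.

We claim that for each $n\ge0$, some $v'\in V$ is regular at $n$ and has
$\ord\langle v'\rangle_n\le\ell$. If $V\cap\QQ(s)^r\ne0$, use Lemma~\ref{lem:contact}.
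Otherwise $V$ projects isomorphically onto a shift-stable subspace of
$\QQ(s)^\delta$. The reduced echelon basis of that subspace is unique, hence
shift-invariant, hence constant. So $V$ contains a fixed vector
$v'=(\mathbf p;\mu)$ with $\mathbf p\in\mathcal P$ and $\mu\ne0$. Now
$\langle v'\rangle_n=\langle v'\rangle_0$, and \eqref{eq:nondeg} proves the claim.

Clearing the denominators of $v,\dots,\tau^{\rho-1}v$ gives a basis
$v_0,\dots,v_{\rho-1}$ of $V$ by polynomial vectors of degree $\le bN+O(1)$. They
satisfy $\langle v_i\rangle_n=O(\eps^a)$ for $0\le n\le N-\rho$. Let $F\in\QQ[s]$ be a
non-zero $\rho\times\rho$ minor of this basis. By Cramer's rule, $Fv'$ is a
combination of the $v_i$ with coefficients regular at $n$. Hence $F$ vanishes to order
at least $a-\ell$ at each such $n$, and
\[
(a-\ell)(N-\rho)\le\deg F\le(r+\delta)bN+O(1).
\]
This is false for large $N$.
\end{proof}

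\subsection{Lifting of all-order identities\label{subsec:lift}}
For $g\in\CC(\!(s)\!)$, let $\dim_K(g)$ be the dimension of the $\QQ$-span of the
coefficients of $s^k$, $k<K$.

\begin{theorem}[Coefficients of a formal linear combination]\label{thm:dim}
Let $w_1,\dots,w_m\in\Laur$ be linearly independent over $\QQ(s)$. Let
$Z_1,\dots,Z_m\in\mathfrak M$, not all in $\CC(s)$. Then there is $\eta>0$ such that
\[
\dim_K(w_1Z_1+\dots+w_mZ_m)\ge\eta\Big(\frac{\log K}{\log\log K}\Big)^2
\]
for all large $K$.
\end{theorem}
\begin{proof}
We use the notation of \S\ref{subsec:zero}, and number the basis so that
$X_1\notin\CC(s)$. Fix a large $K$. We will let $N\to\infty$. The constants
$C_0,C_1,C_2$ are independent of $K$ and $N$, while $O$-constants may depend on $K$.

Put $\nu=r+\dim_K(g)+4$. We may assume $\nu\le\log^2K$. Set
\[
b=\lfloor K/(2\nu^2)\rfloor,\qquad c=\lfloor b/\sqrt\nu\rfloor\le b/2.
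\]
With $C_2$ the constant of Step 3 below, we have, for large $K$,
\begin{align}
b\ge\max(16,\sqrt K),\qquad c\ge2C_0\log K+C_2\sqrt b.\label{eq:param}
\end{align}

\emph{Step 1: Choice of the order.}
Modulo $s^K$, the series $g$ is a $\CC$-linear combination of $\dim_K(g)$ polynomials
in $\QQ[s]$. Together with $\mathbf w\mathcal P$, they span a $\QQ$-vector space
$\mathcal U$ of dimension $<\nu$. The non-zero members of $\mathcal U$ have fewer than
$\nu$ distinct orders. So some interval $[\ell,a)\subseteq[K/2,K]$, with integer
endpoints and length $\nu b$, contains none of these orders.

Choose $y_1,\dots,y_\delta\in\mathcal U$ forming a basis of $\mathcal U$ modulo
$\mathbf w\mathcal P+(\mathcal U\cap s^a\QQ[[s]])$. Then $r+\delta<\nu$, and the
hypotheses of Proposition~\ref{prop:zero} hold. Moreover
$g\equiv\mathbf w\mathbf p_0+\sum\theta_\lambda y_\lambda\pmod{s^a}$ for some
$\theta_\lambda\in\CC$ and some $\mathbf p_0$ in the $\CC$-span of $\mathcal P$. The
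vector $\mathbf Y:=\mathbf X-\mathbf p_0$ is fixed by $\tau$, and $Y_1\ne0$. Hence
\begin{align}
\big\langle(\mathbf Y;-\theta_1,\dots,-\theta_\delta)\big\rangle_n=O(\eps^a)
\quad\text{for all }n\ge0.\label{eq:rel}
\end{align}

\emph{Step 2: A non-zero rational determinant.}
Let $\mathcal V$ be the space of polynomial vectors $(\mathbf p;q_1,\dots,q_\delta)$
with $\deg\mathbf p<bN$ and $\deg q_\lambda<2cN$. To $v\in\mathcal V$ attach the column
\[
\mathcal A(v)=\big(\text{coefficient of }\eps^k\text{ in }
Q_n(\eps)\langle v\rangle_n\big)_{0\le n<N,\ 0\le k<a}.
\]
The map $\mathcal A$ is defined over $\QQ$. It is injective by
Proposition~\ref{prop:zero}. In each coordinate of $\mathcal V$, use the basis
\[
\beta_t(s)=\binom sN^i\binom s{t'},\qquad t=iN+t',\quad0\le t'<N.
\]
Choose $\dim\mathcal V$ rows of $\mathcal A$ that give a minor $\Delta\ne0$.

There are $rbN$ columns of the first kind, which come from $\mathbf p$, and $2\delta cN$
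of the second kind. Apart from an integer independent of $N$, their denominators divide
$\mathsf D(N,b,a)$ and $\mathsf D(N,2c,a)$, respectively. Since $\delta c^2\le b^2$, we
obtain
\begin{align}
\log|\Delta|\ge-(r+4)\Big(1+\log\frac Kc\Big)b^2N^2\log3-O(N).\label{eq:lower}
\end{align}

\emph{Step 3: Removal of poles.}
By Proposition~\ref{prop:basis}(a), there are an entire function $E\ne0$ and
$C_1\ge1$ such that $E$ and all $EY_l$ are entire and $O(e^{C_1|s|})$. Here $E$
includes a common denominator of $\mathcal P$, so $E$ and $C_1$ do not depend on $K$.
Fix $s_0$ with $E(s_0)\ne0$ and $Y_1(s_0)\ne0$. Put $R=N\sqrt b$ and
\[
\Pi(s)=\prod_\xi\frac{s-\xi}{s_0-\xi},
\]
where $\xi$ runs over the zeros of $E$ in $|\xi-s_0|\le2R$, with multiplicity.

On $|s-s_0|=4R$ we have $|\Pi|\ge1$. So the entire function $E/\Pi$ is
$O(e^{4C_1R})$ inside that circle. It equals $E(s_0)$ at $s_0$, and it has no zeros in
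$|s-s_0|\le2R$. Harnack's inequality gives $|\Pi/E|=O(e^{8C_1R})$ on $|s-s_0|\le R$.
Set $C_2=10C_1$. Using Jensen's formula for the degree, we get, for large $N$,
\begin{align}
\deg\Pi\le C_2R\le cN,\qquad
|\Pi Y_l|\le e^{C_2R}\le e^{cN}\ \text{ on }|s-s_0|\le R.\label{eq:Pi}
\end{align}

\emph{Step 4: An upper bound.}
Put $u=(s-s_0)/N$. Replace each $\beta_t$ by $u^t$, and call the resulting minor
$\Delta'$. As a polynomial in $u$, $\beta_t$ has leading coefficient
$N^t/(N!^i\,t'!)\le e^{(i+1)N}$. Hence $|\Delta|\le e^{(r+4)b^2N^2}|\Delta'|$.

We have $|u|\le2$ on the discs $|s-n|\le1$, $0\le n<N$. By Cauchy's estimate,
Proposition~\ref{prop:basis}(c) and \eqref{eq:param}, the entries of $\Delta'$ are at
most $e^{bN}$ in columns of the first kind, and at most $e^{2cN}$ in the others.

For $0\le j<cN$, let $\mathbf T_j$ be the Taylor polynomial of degree $<bN$ of
$u^j\Pi\mathbf Y$ at $u=0$. By \eqref{eq:Pi}, the vector
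\[
v_j=(\mathbf T_j;-\theta_1u^j\Pi,\dots,-\theta_\delta u^j\Pi)
\]
lies in $\mathcal V\otimes\CC$. Its first coordinate is $Y_1(s_0)u^j$ plus higher
powers of $u$. So if we replace the basis vectors $(u^j,0,\dots,0)$, $j<cN$, by the
$v_j$, the minor is multiplied by $Y_1(s_0)^{cN}$.

These new columns are small. Indeed, \eqref{eq:rel} gives
\[
\langle v_j\rangle_n\equiv\langle\mathbf T_j-u^j\Pi\mathbf Y\rangle_n\pmod{\eps^a}.
\]
The bound \eqref{eq:Pi} holds on $|u|\le\sqrt b$. So on $|u|\le2$, each component of
$\mathbf T_j-u^j\Pi\mathbf Y$ is at most
\[
\sum_{t\ge bN}e^{cN}b^{-(t-j)/2}2^t\le2e^{cN}2^{bN}b^{-bN/4}.
\]
The entries of $\mathcal A(v_j)$ are therefore at most $e^{2bN}b^{-bN/4}$. Expanding
the determinant, which has $O(N)$ rows, we find
\begin{align}
\log|\Delta|\le\Big[(2r+9)b^2-\frac{bc}4\log b\Big]N^2+O(N\log N).\label{eq:upper}
\end{align}

\emph{Step 5: Conclusion.}
Compare \eqref{eq:lower} with \eqref{eq:upper} and let $N\to\infty$. This yields
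\[
\log b\le\frac{4b}c\Big[2r+9+(r+4)\Big(1+\log\frac Kc\Big)\log3\Big].
\]
Here $\log b\ge\frac12\log K$, $b/c\le2\sqrt\nu$, $K/c\le8\nu^{5/2}$ and
$\nu\le\log^2K$. So $\log K$ is at most $\sqrt\nu\log\log K$ times a constant that
depends only on $r$.
\end{proof}

Let $\mathfrak L$ be the subfield of $\CC(\!(s)\!)$ generated by $\CC$ and $\Laur$. It
contains every series whose coefficients span a finite-dimensional $\QQ$-vector space.

\begin{theorem}[Siegel--Shidlovskii theorem for $\eps$-expansions]\label{thm:lift}
Let $Z_1,\dots,Z_m\in\mathfrak F$.
\begin{itemize}
\item[(a)] $\mathfrak F$ and $\Laur$ are linearly disjoint over $\QQ(s)$. Thus, if
$F\in\Laur[T_1,\dots,T_m]$ vanishes at $(Z_1,\dots,Z_m)$, then $F$ is a
$\Laur$-linear combination of polynomials in $\QQ[s,T_1,\dots,T_m]$ that vanish there.
\item[(b)] $\mathfrak F$ and $\mathfrak L$ are linearly disjoint over $\CC(s)$. Thus, if
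the $Z_i$ are linearly (resp.\ algebraically) independent over $\CC(s)$, they remain so
over $\mathfrak L$.
\item[(c)] If the $Z_i$ are linearly independent over $\QQ(s)$, there is an integer
$a_0$ such that $\ord\sum_iw_iZ_i\le a_0+\min_i\ord w_i$ for all non-zero
$(w_i)\in\Laur^m$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Suppose that $\sum w_iZ_i=0$, where the $w_i\in\Laur$ are independent over
$\QQ(s)$. We must show that all the $Z_i$ vanish. After clearing denominators, they lie
in $\mathfrak M$. By Theorem~\ref{thm:dim} they then lie in $\CC(s)$, and we may assume
that they lie in $\CC[s]$. Expand their coefficients in a $\QQ$-basis. This gives
relations among the $w_i$ over $\QQ[s]$, which must be trivial. For the second
statement, expand the coefficients of $F$ in a $\QQ(s)$-basis.

(b) By (a), the ring
$\mathfrak F\otimes_{\CC(s)}\big(\CC(s)\otimes_{\QQ(s)}\Laur\big)$ embeds in
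$\CC(\!(s)\!)$. The fraction field of the second factor is $\mathfrak L$.

(c) Let $I_a=\{(w_i)\in\QQ[[s]]^m\mid\ord\sum w_iZ_i\ge a\}$. For each $j$, the images
of the $I_a$ in $(\QQ[[s]]/s^j)^m$ stabilize as $a\to\infty$. The stable image for
$j+1$ maps onto that for $j$. A non-zero stable image for $j=1$ would therefore lift to
a non-trivial relation, contrary to (a). So $I_a\subseteq s\QQ[[s]]^m$ for some $a$,
which is the claim.
\end{proof}

\begin{remark}
For $Z=\alpha^s$, with $\alpha\ne1$ positive and algebraic, part (b) recovers the
transcendence of $\log\alpha$. The field $\Laur$ cannot be enlarged to
$\QQ(\pi)(\!(s)\!)$, because the latter contains
$W_2(s)W_2(-s)=\frac2{\pi s}\tan\frac{\pi s}2$.
\end{remark}

We end this section with the earlier work closest to these theorems.

Ball--Rivoal \cite{BR} proved that the odd zeta values of weight at most $K$ span a
space of dimension $\gg\log K$. Fischler--Rivoal \cite{FR} obtained the same growth
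for the numbers $\sum_jA_j\alpha^{j+n}/(j+n)^k$, $k\le K$, attached to a non-polynomial
$G$-function $\sum_jA_jx^j$. Our use of $G$-operators to control the solutions of a
recurrence follows them. Their bound concerns all the shifts $n$ together, and it does
not exclude relations between the generating series for different $n$.
Theorem~\ref{thm:dim} applies to each formal combination separately, which is what
\eqref{eq:main} requires. For odd zeta values alone, much larger bounds than ours are
known \cite{Fischler,FLSZ}.

Interpolation with high multiplicity at consecutive integers goes back to Gelfond
\cite{Gelfond}, and interpolation determinants to Laurent \cite{Laurent}.
Proposition~\ref{prop:zero} is a difference analog of Shidlovskii's lemma \cite{Shid}.
The use of a determinant with rows indexed by integer nodes was suggested by Fauzan's
Hankel determinants for $\zeta(5)$ \cite{Fauzan}. Euler--Mellin integrals appear as
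motivic gamma functions in \cite{BV}, and the motivic Galois theory of their Taylor
expansions is developed for Lauricella functions in \cite{BD}.
Theorem~\ref{thm:lift} concerns the numerical expansions, and it assumes no period
conjecture.

\section{Some applications to hyper-Mahler measures and infinite series\label{sec:app}}

\subsection{Algebraic independence of zeta Mahler measures}
By Theorem~\ref{thm:lift}(b), we only need to separate the $W_n$ as functions. We do so
by the rates at which their asymptotic series diverge.

For $\omega>0$, let $\mathcal G_\omega$ consist of the series
$\sum a_kx^k\in\CC(\!(x)\!)$ for which $\sum_{k\ge0}a_kv^k/k!$ has radius of convergence
greater than $\omega$. The next lemma is a form of the classical implicit function
theorem for Gevrey series.

\begin{lemma}[Algebraic closedness of Gevrey classes]\label{lem:Gevrey}
$\mathcal G_\omega$ is a ring. It contains every $y\in\CC(\!(x)\!)$ that is algebraic
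over it.
\end{lemma}
\begin{proof}
On power series, the norms $\|\sum a_kx^k\|_j=\sum|a_k|\omega_*^k\,j!/(j+k)!$ are
submultiplicative and decrease with $j$, for any $\omega_*>0$. Since $\mathcal G_\omega$
is also stable under multiplication by $x^{\pm1}$, it is a ring.

We may assume that $y\in\CC[[x]]$ is a simple root of a polynomial $F$ over
$\mathcal G_\omega\cap\CC[[x]]$. Let $\ell=\ord F'(y)$, and write $y=y_0+x^{\ell+1}z$ with
$y_0\in\CC[x]$ and $z\in\CC[[x]]$. Expand $F$ at $y_0$ and divide by $x^{2\ell+1}$. This
gives a polynomial equation
\[
z=g_0+x\sum_{i\ge1}g_iz^i,\qquad g_i\in\mathcal G_\omega\cap\CC[[x]].
\]
Choose $\omega_*>\omega$ so that all $\|g_i\|_0$ are finite. As
$\|x\|_j=\omega_*/(j+1)$, the right-hand side preserves the $\|\cdot\|_j$-ball of radius
$\|g_0\|_0+1$ for large $j$. Its iterates, started at $0$, converge $x$-adically to $z$.
So $\|z\|_j<\infty$ and $z\in\mathcal G_\omega$.
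\end{proof}

\begin{theorem}[Independence of hyper-Mahler generating series]\label{thm:Wn}
The series
\[
\sum_{k=0}^\infty m_k(1+x_1+\dots+x_n)\frac{s^k}{k!},\qquad n\in\ZZ_{>0},
\]
are algebraically independent over $\mathfrak L$, and in particular over $\Laur$.
\end{theorem}
\begin{proof}
Let $S_n=\cos\vartheta_1+\dots+\cos\vartheta_n$, with independent uniform angles, and
put $A_n(s)=\mathbb E|S_n|^s$. Rotational invariance gives $A_n=W_nA_1$, and we have
$W_2=2^sA_1$.

For $n\ge3$, the density of $n-S_n$ at $y\in(0,2)$ is $y^{n/2-1}h_n(y)$, where
\[
h_n(y)=\frac1{\pi^n}\int_{t_i>0,\ \sum t_i=1}
\frac{\D t_1\cdots\D t_{n-1}}{\prod_{i=1}^n\sqrt{t_i(2-yt_i)}}.
\]
This function is holomorphic on $\CC\smallsetminus[2,\infty)$. Each factor of the
integrand has positive Taylor coefficients in $y$. Keeping only the contribution of
$t_1^k$, we see that the coefficient of $y^k$ in $h_n$ is $\gg2^{-k}k^{-n/2}$. Hence
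$h_n$ is singular at $y=2$.

Substitute $|S_n|=ne^{-v}$. Then $A_n(s)=2n^s\int_0^\infty e^{-sv}\psi_n(v)\D v$, where
$\psi_n$ is integrable and equals $v^{n/2-1}\phi_n(v)$ for small $v$, with
\begin{align*}
\phi_1(v)&=\frac{e^{-v}}\pi\sqrt{\frac v{1-e^{-2v}}},\\
\phi_n(v)&=n^{n/2}e^{-v}\Big(\frac{1-e^{-v}}v\Big)^{n/2-1}h_n(n-ne^{-v}),\quad n\ge3.
\end{align*}
The Taylor series of $\phi_1$ has radius $\omega_1=\pi$. For $n\ge3$, put
$\omega_n=\log\frac n{n-2}<\pi$. If $|v|<\omega_n$, then $n-ne^{-v}\notin[2,\infty)$,
while $v=\omega_n$ corresponds to $y=2$. So the Taylor series of $\phi_n$ has radius
exactly $\omega_n$.

By Watson's lemma, $A_n(s)\sim n^ss^{-n/2}\widehat A_n(1/s)$ as $s\to+\infty$, where
\[
\widehat A_n(x)=2\sum_{k\ge0}\frac{\phi_n^{(k)}(0)}{k!}\,\Gamma\Big(k+\frac n2\Big)x^k,
\qquad\widehat A_n(0)\ne0.
\]
Thus $\widehat A_n\in\mathcal G_\omega$ if and only if $\omega<\omega_n$. Since
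$\omega_1>\omega_3>\omega_4>\cdots$, Lemma~\ref{lem:Gevrey} shows that each of
$\widehat A_1,\widehat A_3,\widehat A_4,\dots$ is transcendental over the field generated
by $\CC(x)$ and its predecessors. The asymptotic series of the functions $n^{-s}W_n(s)$
are $s^{-1/2}\widehat A_1$ for $n=2$ and $s^{(1-n)/2}\widehat A_n/\widehat A_1$ for
$n\ge3$. These series are therefore algebraically independent over $\CC(s)$.

Suppose that a non-zero polynomial over $\CC[s]$ vanishes at $W_2,W_3,\dots$. Keep only
its monomials $\prod W_n^{j_n}$ for which $\prod n^{j_n}$ is largest. The others are
exponentially smaller as $s\to+\infty$, so we obtain a non-trivial relation among the
asymptotic series. This contradiction proves independence over $\CC(s)$, and
Theorem~\ref{thm:lift}(b) applies.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:dim}, every non-constant polynomial $g$ in $W_2,W_3,\dots$ over
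$\Laur$ even satisfies $\dim_K(g)\gg(\log K/\log\log K)^2$.
\end{remark}

\subsection{Infinite series with powers of binomial coefficients}
Consider
\[
{}_pF_{p-1}\left(\left.\begin{smallmatrix}a_1+\alpha_1s,\dots,a_p+\alpha_ps\\
b_1+\beta_1s,\dots,b_{p-1}+\beta_{p-1}s\end{smallmatrix}\right|z\right)
\]
with rational parameters, where $b_j>a_j>0$ for $j<p$. Let $z<1$ be real algebraic, or
let $z=1$ and $\sum b_j>\sum a_j$. Euler's integral representation writes this function
as a quotient of two integrals \eqref{eq:EM}. So Theorem~\ref{thm:lift} governs all the
polynomial identities over $\Laur$ among such $\eps$-expansions.

The reductions in \cite[\S3]{Zhou} involve $\binom{2n}n^{\mathscr N}$ with
$|\mathscr N|\le2$. The next example shows that every positive exponent $\mathscr N$
brings a new expansion.

\begin{corollary}[Independence of binomial harmonic sums]
For $\mathscr N\in\ZZ_{>0}$, put
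\[
H_{\mathscr N}(s)=1+\sum_{k=1}^\infty(-s)^k\sum_{n>n_1>\dots>n_{k-1}>0}
\left[\frac1{4^n}\binom{2n}n\right]^{\mathscr N}\frac1{n\,n_1\cdots n_{k-1}}.
\]
Then $1,H_1,H_2,\dots$ are linearly independent over $\mathfrak L$.
\end{corollary}
\begin{proof}
Let $T=\prod_{i=1}^{\mathscr N}\sin^2\frac{\pi U_i}2$, with the $U_i$ independent and
uniform on $(0,1)$. Then $\mathbb E\,T^n=\big[4^{-n}\binom{2n}n\big]^{\mathscr N}$. By the
binomial theorem,
\[
H_{\mathscr N}(s)=\mathbb E(1-T)^s=\frac1{\pi^{\mathscr N}}\int_{(0,1)^{\mathscr N}}
\frac{(1-t_1\cdots t_{\mathscr N})^s\D t}{\prod_i\sqrt{t_i(1-t_i)}}\in\mathfrak M.
\]
Since $T\asymp\prod U_i^2$, we have
$\mathbb P(T\le x)\asymp x^{1/2}\log^{\mathscr N-1}\frac1x$ as $x\to0^+$. Integration by
parts gives $H_{\mathscr N}(s)\asymp s^{-1/2}\log^{\mathscr N-1}s$ as $s\to+\infty$. These
orders of growth, and that of $1$, stay distinct after multiplication by integer powers
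of $s$. So the functions are independent over $\CC(s)$, and Theorem~\ref{thm:lift}(b)
applies.
\end{proof}

\subsection{An outlook on individual coefficients}
Our results concern identities between whole expansions. They do not prove that a
prescribed coefficient is irrational, and they do not decide whether a given
$m_k(1+x_1+\dots+x_4)$ is a cyclotomic period. They also do not reach
$\overline\QQ(\!(s)\!)$, where the degrees of the coefficients may be unbounded. That
extension would give a transcendental coefficient in every non-rational Euler--Mellin
integral. A version with several exponents $s_1,\dots,s_n$, which would cover the
multiple Mahler measures of \cite{KLO}, is also left open.

\begin{thebibliography}{99}
\bibitem{Andre1} Y. Andr\'e, \emph{$G$-functions and geometry}, Vieweg, 1989.
\bibitem{Andre2} Y. Andr\'e, S\'eries Gevrey de type arithm\'etique I,
\emph{Ann. of Math.} 151 (2000).
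\bibitem{BR} K. Ball and T. Rivoal, Irrationalit\'e d'une infinit\'e de valeurs de la
fonction z\^eta aux entiers impairs, \emph{Invent. Math.} 146 (2001).
\bibitem{BB} P. Belkale and P. Brosnan, Periods and Igusa local zeta functions,
\emph{Int. Math. Res. Not.} (2003).
\bibitem{Beukers} F. Beukers, A refined version of the Siegel--Shidlovskii theorem,
\emph{Ann. of Math.} 163 (2006).
\bibitem{BV} S. Bloch and M. Vlasenko, Gamma functions, monodromy and Frobenius
constants, \emph{Commun. Number Theory Phys.} 15 (2021).
\bibitem{BSWZ} J. M. Borwein, A. Straub, J. Wan and W. Zudilin, Densities of short
uniform random walks, \emph{Canad. J. Math.} 64 (2012).
\bibitem{BD} F. Brown and C. Dupont, Lauricella hypergeometric functions, unipotent
fundamental groups of the punctured Riemann sphere, and their motivic coactions,
\emph{Nagoya Math. J.} 249 (2023).
\bibitem{Fauzan} A. Fauzan, $\zeta(5)$ is irrational, preprint (2026), Zenodo 22826419.
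\bibitem{Fischler} S. Fischler, Linear independence of odd zeta values using Siegel's
lemma, arXiv:2109.10136.
\bibitem{FLSZ} S. Fischler, L. Lai, J. Sprang and W. Zudilin, Many more odd zeta values
are irrational, arXiv:2611.16156.
\bibitem{FR} S. Fischler and T. Rivoal, Linear independence of values of $G$-functions,
\emph{J. Eur. Math. Soc.} 22 (2020).
\bibitem{Gelfond} A. O. Gelfond, Sur un th\'eor\`eme de M. G. P\'olya,
\emph{Atti Accad. Naz. Lincei} 10 (1929).
\bibitem{Hanson} D. Hanson, On the product of the primes,
\emph{Canad. Math. Bull.} 15 (1972).
\bibitem{HMS} A. Huber and S. M\"uller-Stach, \emph{Periods and Nori motives},
Springer, 2017.
\bibitem{KLO} N. Kurokawa, M. Lal\'in and H. Ochiai, Higher Mahler measures and zeta
functions, \emph{Acta Arith.} 135 (2008).
\bibitem{Laurent} M. Laurent, Sur quelques r\'esultats r\'ecents de transcendance,
\emph{Ast\'erisque} 198--200 (1991).
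\bibitem{Shid} A. B. Shidlovskii, \emph{Transcendental numbers}, de Gruyter, 1989.
\bibitem{Zhou} Y. Zhou, Hyper-Mahler measures via Goncharov--Deligne cyclotomy,
arXiv preprint (2022).
\bibitem{Zhou2} Y. Zhou, Mahler measures and vacuum determinants, arXiv:2612.25106.
\end{thebibliography}
\end{document}
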